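\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}

\begin{center} {\Large \bf
Where is the last stable orbit of an extremal black hole?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
For a stationary, axisymmetric black hole with a smooth extremal limit, two
numbers computed on the extremal horizon decide whether orbits, and whether
stable orbits, converge to the horizon generators, and fix their smallest radii
with sharp constants. The orbits need not be circular, and neither separability
nor reflection symmetry is assumed. The stability result uses one condition on
the horizon, which is automatic in Einstein-Maxwell theory. In vacuum the Kerr
answer is universal, but for some Kaluza-Klein black holes the photon orbit and
the ISCO converge to different generators.
\end{abstract}

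\section{Introduction}

Bardeen, Press and Teukolsky~\cite{BPT} found that, as the surface gravity
$\kappa$ of a Kerr black hole goes to zero, the radii of the prograde photon
orbit and of the innermost stable circular orbit (ISCO) approach the horizon
radius like $\kappa$ and $\kappa^{2/3}$, although the orbits stay apart on a
Boyer-Lindquist slice. Jacobson~\cite{Jacobson} showed that on a slice through
the future horizon they merge, with each other and with the horizon generators.

This picture has since been extended in two directions. For Kerr, the Carter
constant has been used to follow the inclined orbits into the
limit~\cite{Hod,KL,SW,CD}. For other metrics, attention has been restricted to
circular orbits in an equatorial plane. There Zaslavskii~\cite{Z1,Z2} derived
the same two scalings for a general reflection-symmetric black hole, with
conditions for the orbits to exist, and extended Jacobson's conclusion to them.
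Ulbricht and Meinel~\cite{UM} gave the critical spins for Kerr-Newman. Both
directions depend on reducing the motion to a one-dimensional radial problem. A
general black hole has neither a Carter constant nor an equatorial plane. Its
orbits may be chaotic, and the innermost stable one need not be circular.

The purpose of this paper is to locate the orbits in that general setting. The
answer involves two numbers. The first, $\sigma$, depends on the near-horizon
geometry, and the second, $\beta$, also depends on its first radial correction.
In terms of a radial coordinate $\rho$ that is regular and vanishes at the
horizon, the results are as follows.
\begin{enumerate}
\item In any dimension, if $\sigma<1$ no orbit of any kind approaches the
horizon. If $\sigma>1$, the closest approach over all orbits is
$\rho\sim\kappa(\sigma/\sqrt{\sigma^2-1}-1)$. Every orbit that approaches the
horizon converges to generators.
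\item In four dimensions, with $\sigma>1$ and a single potential well for the
polar motion, no stable orbit of any shape shrinks onto the horizon if
$\beta<0$. If $\beta>0$, the smallest radius enclosing stable orbits is
$\rho\sim(\kappa^2/2\beta)^{1/3}$.
\item If the horizon is surrounded by vacuum and is marginally trapped, then
$\sigma=2$ and $\beta=\frac14\partial_\rho\ln({\rm area})>0$, however the black
hole is distorted by axisymmetric matter farther out.
\item The photon orbit and the ISCO tend to latitudes that maximize two
different functions on the horizon. For an explicit family of regular,
asymptotically flat solutions they remain a finite distance apart, even on a
horizon-crossing slice.
\end{enumerate}

The method starts from the separation of radial and angular motion in a
near-horizon geometry~\cite{BH,GN}. The full metric spoils this separation, at
just the order that decides stability. However, the radial motion of the
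relevant orbits is slow, so the offending terms can be averaged over the polar
motion. Two standard tools then give statements valid for all time: invariant
cones, and Moser's twist theorem~\cite{Moser}. (KAM theory was applied to
perturbations of Kerr in Ref.~\cite{Xue}.) The borderline cases $\sigma=1$ and
$\beta=0$ are not settled here, and extremal limits that are not
smooth~\cite{HKRS} are not covered.

\section{Gaussian null coordinates}

Consider a family of spacetimes labelled by the surface gravity $\kappa$ of a
Killing horizon with generator $\xi$ and compact cross-section $S$. We use
Gaussian null coordinates based on $S$, with $\xi=\partial_v$, and write the
affine parameter of the transverse null geodesics as $\Gamma(x)\rho$, where
$\Gamma$ is a fixed positive function on $S$. The line element is then
\begin{equation}\label{metric}
ds^2=\Gamma\,(-\Delta\,dv^2+2\,dv\,d\rho)
+\gamma_{ij}(dx^i+\rho k^i dv)(dx^j+\rho k^j dv),
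\end{equation}
with $\Delta=2\kappa\rho+A\rho^2$. The future horizon is at $\rho=0$. We make
two assumptions.
\begin{enumerate}
\item[(a)] $A$, $k^i$ and $\gamma_{ij}$ are smooth functions of
$(\rho,x,\kappa)$, down to $\kappa=0$, in a collar $0\le\rho<\rho_0$.
\item[(b)] There is a vector field $K$ on $S$, possibly zero, which preserves
$\Gamma$, $A$, $k^i$ and $\gamma_{ij}$. At $\rho=\kappa=0$ we have $A=1$ and
$k=K$.
\end{enumerate}
The horizon values in (b) say that the near-horizon geometry is fibered over
AdS$_2$. With a suitable $\Gamma$ they follow from the field equations for
rotating vacuum horizons in any dimension~\cite{DL}, and for axisymmetric black
holes in four-dimensional Einstein-Maxwell-dilaton theory~\cite{KLR}. We use no
field equations until section~\ref{examples}.

The first of our two numbers is
\begin{equation}\label{sigma}
\sigma=\max_S s,\qquad
s^2=\Gamma^{-1}\gamma_{ij}K^iK^j\big|_{\rho=\kappa=0}.
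\end{equation}
At $\kappa=0$ we have $\xi^2=\Gamma\rho^2(s^2-1)+O(\rho^3)$, so $\xi$ is
spacelike just outside the extremal horizon wherever $s>1$.

Let $p_\mu$ be the momentum of a future directed geodesic of mass $m\ge0$. The
quantities $e=-p_v$ and $L=K^ip_i$ are conserved. With the parameter
$d\lambda=d\tau/\Gamma$, where $\tau$ is affine, the motion is generated by
\begin{equation}\label{H}
H=\tfrac12\Delta p_\rho^2-(e+\rho q)p_\rho+\tfrac12\mu^2=0,
\end{equation}
where $q=k^ip_i$ and $\mu^2=\Gamma(\gamma^{ij}p_ip_j+m^2)$. In particular
\begin{equation}\label{eom}
\dot v=p_\rho\ge0,\qquad
\dot\rho=\Delta p_\rho-(e+\rho q),\qquad
\dot x^i=\Gamma\gamma^{ij}p_j-\rho p_\rho k^i .
\end{equation}
For $\kappa>0$ we also use the radial coordinate $u>0$ defined by
\begin{equation}\label{u}
\rho+\kappa=\kappa\cosh u,\qquad
\Delta_0\equiv2\kappa\rho+\rho^2=\kappa^2\sinh^2u .
\end{equation}
For Kerr, $\sqrt\Gamma\,u$ is to leading order the Boyer-Lindquist distance to
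the bifurcation surface.

From now on $\rho_0$ and $\kappa>0$ are taken sufficiently small. Estimates
written with $O(\cdot)$ are uniform in $\kappa$ and in the geodesic, and $\sim$
means that the ratio of the two sides tends to 1 as $\kappa\to0$.

\section{Location of the closest orbits}\label{closest}

By an {\it orbit} we mean an inextendible timelike or null geodesic that meets
the collar, and on which $\rho$ has a positive infimum $\rho_-$. It may be
eccentric, inclined, chaotic or unbound. We will show that if $\sigma<1$ no
orbit meets the collar, while if $\sigma>1$
\begin{equation}\label{rhomin}
\inf_{\rm orbits}\rho_-\;\sim\;
\kappa\left(\frac{\sigma}{\sqrt{\sigma^2-1}}-1\right).
\end{equation}
For equatorial circular orbits, the corresponding condition and photon radius
are those of Refs.~\cite{Z1,Z2}.

Consider first a point where $\dot\rho=0$. There $p_\rho=\mu/\sqrt\Delta$, and
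$\mu>0$ since otherwise the momentum would vanish. Hence $\rho p_\rho$ and
$\dot x^i$ are $O(\mu)$, and $\dot p_i=O(\mu^2)$. Hamilton's equations give
\begin{equation}
\ddot\rho=-\tfrac12\mu^2\partial_\rho\Delta
+\mu\sqrt\Delta\,\partial_\rho(\rho q)
-\tfrac12\Delta\,\partial_\rho\mu^2
+\rho^2p_\rho\,\dot x^i\partial_iA-\rho\dot q .
\end{equation}
By (a) and (b), $A-1$, $k-K$ and their $x$ derivatives are $O(\rho+\kappa)$.
Thus $q-L=\mu\,O(\rho+\kappa)$ and, since $L$ is conserved,
$\dot q=\mu^2O(\rho+\kappa)$. As $\rho\le\sqrt{\Delta_0}\le\rho+\kappa$, the
last three terms are $\mu^2O((\rho+\kappa)^2)$, and
\begin{equation}\label{turn}
\ddot\rho=\mu^2(\rho+\kappa)
\left[\frac{L}{\mu}\tanh u-1+O(\rho+\kappa)\right].
\end{equation}
The Cauchy-Schwarz inequality gives $|L|/\mu\le s+O(\rho+\kappa)$ at any point.
At a local minimum of $\rho$ we therefore have
\begin{equation}\label{peri}
0<\mu\le L\,[1+O(\rho+\kappa)],\qquad
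\sigma\tanh u\ge1-O(\rho+\kappa).
\end{equation}

This applies at $\rho_-$ even if the infimum is not attained. To see that, take
points of the orbit with $\rho\to\rho_-$, translate them to $v=0$, and scale
their momenta to unit length in an auxiliary Riemannian metric. A subsequence
converges to data for a causal geodesic with a local minimum at $\rho_-$. That
geodesic has $L>0$, so the original orbit has $L>0$ and the same values of
$e/L$ and $m/L$.

If $\sigma<1$, (\ref{peri}) cannot be satisfied, so no orbit meets the collar.
If $\sigma>1$, it gives the lower bound in (\ref{rhomin}).

To show that the bound is reached we construct a photon orbit. The Killing
field $\chi=\xi-\kappa wK$, with $w$ constant, has norm
\begin{equation}
\chi^2=\kappa^2\Gamma\left[s^2(\cosh u-1-w)^2-\sinh^2u+O(\kappa)\right].
\end{equation}
Fix $s_1$ between 1 and $\sigma$. On the set $s\ge s_1$, and on any compact
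interval of $u$, the norm has the simple zero
\begin{equation}
w(u,x)=\cosh u-1-s^{-1}\sinh u+O(\kappa),
\end{equation}
where the error estimate also holds for derivatives. This is strictly convex in
$u$, with a minimum at $\tanh u=1/s+O(\kappa)$. The minimum value,
$\sqrt{1-s^{-2}}-1+O(\kappa)$, is a smooth function of $x$. It takes its
maximum at an interior point, where $s\to\sigma$, and so $w(u,x)$ has a
critical point. With the constant $w$ set to the critical value, both $\chi^2$
and its gradient vanish there. Since $\nabla_\chi\chi=-\frac12\nabla\chi^2$,
the integral curve of $\chi$ through that point is a null geodesic at constant
$\rho$. This proves (\ref{rhomin}).

Finally we bound the momenta along an arbitrary orbit, scaling them from here
on so that $L=1$. By (\ref{peri}), $u$ is bounded away from zero, so
$\kappa=O(\rho_-)$. Evaluating $e=\mu\sqrt\Delta-\rho q$ at $\rho_-$ gives
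$e=O(\rho_-)$. At any point of the orbit in the collar, (\ref{H}) then implies
\begin{equation}
\tfrac12\mu\rho\le\mu\sqrt\Delta\le e+\rho q\le O(\rho)+\mu\,O(\rho^2),
\end{equation}
so $\mu=O(1)$. Also $1/\mu\le\sigma+O(\rho)$, and (\ref{H}) places $p_\rho$
between $\mu^2/[2(e+\rho q)]$ and $2(e+\rho q)/\Delta$. Thus
\begin{equation}\label{bounds}
\kappa/\rho,\quad e/\rho,\quad \mu^{\pm1},\quad(\rho p_\rho)^{\pm1}
\quad\mbox{are all }O(1).
\end{equation}
Inserting this in (\ref{eom}) yields
\begin{equation}\label{gen}
\frac{dx^i}{dv}=O(\rho),\qquad\frac{d\rho}{dv}=O(\rho^2).
\end{equation}
So if points on a sequence of orbits tend to a point of the horizon, the orbits
converge to the generator through that point, uniformly on bounded intervals of
$v$. This extends the result of Ref.~\cite{Jacobson} to every orbit.

\section{Averaged radial motion}\label{averaged}

Now let the spacetime be four-dimensional, with $S$ a sphere and $\sigma>1$.
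Choose coordinates $(\theta,\phi)$ on $S$ with $\gamma_{\theta\phi}=0$ at
$\rho=\kappa=0$, and scale $\phi$ so that $K=\partial_\phi$. Then $p_\phi=1$,
and the value of $\mu^2$ at $\rho=\kappa=0$ is
\begin{equation}\label{mu0}
\mu_0^2=\frac{\Gamma}{\gamma_{\theta\theta}}\,p_\theta^2+V_m(\theta),
\qquad V_m=s^{-2}+m^2\Gamma .
\end{equation}
We call the flow generated by $\frac12\mu_0^2$ the polar motion. The value
$\mu_0=1$ is accessible when $m\le m_c$, where
\begin{equation}\label{mc}
m_c^2=\max_\theta\frac{1-s^{-2}}{\Gamma}.
\end{equation}
Our last assumption is that the polar potential has a single well.
\begin{enumerate}
\item[(c)] For $0\le m\le m_c$, the only critical point of $V_m$ between the
poles is a nondegenerate minimum.
\end{enumerate}
The same then holds for slightly larger $m$. For $m<m_c$ the set $\mu_0=1$ is a
closed trajectory. As $m\to m_c$ it shrinks to the point
$(\theta,p_\theta)=(\theta_c,0)$, where $\theta_c$ is the location of the
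maximum in (\ref{mc}). Define
\begin{equation}\label{b}
b(\theta,p_\theta)=\partial_\rho\left[\tfrac12A-k^ip_i
+\tfrac12\Gamma\gamma^{ij}p_ip_j\right]_{\rho=\kappa=0},
\end{equation}
and let $\bar b(m)$ be its average with respect to $\lambda$ over that
trajectory. This is a continuous function of $m$. Our second number, and its
counterpart for circular orbits, are
\begin{equation}\label{beta}
\beta=\max_{0\le m\le m_c}\bar b(m),\qquad
\beta_c=\bar b(m_c)=b(\theta_c,0).
\end{equation}

To see how these arise, make the canonical transformation from $(\rho,p_\rho)$
to $(u,p_u)$ given by $p_\rho=(p_u+W)/\sqrt{\Delta_0}$, with
\begin{equation}\label{W}
W(u)=\frac{e+\rho}{\sqrt{\Delta_0}}=\frac{\cosh u-\alpha}{\sinh u},\qquad
W'=\frac{\alpha\cosh u-1}{\sinh^2u},
\end{equation}
where $\alpha=1-e/\kappa$. The Hamiltonian becomes, exactly,
\begin{align}
H&=\tfrac12(p_u^2-W^2+\mu_0^2)+H_1,\label{H2}\\
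H_1&=\tfrac12(A-1)P^2-(q-1)P+\tfrac12(\mu^2-\mu_0^2),
\end{align}
where $P=\rho p_\rho=(p_u+W)\tanh(u/2)$. By (\ref{bounds}), on an orbit $p_u$,
$p_\theta$, $W$ and the derivatives of $W$ are bounded, and $\theta$ stays away
from the poles. Moreover $W\ge\mu-O(\rho)$ is bounded away from zero. It
follows that $H_1$ and its derivatives with respect to
$(u,p_u,\theta,p_\theta)$ are $O(\rho)$, so that
\begin{equation}\label{uddot}
\dot u=p_u+O(\rho),\qquad \ddot u=WW'+O(\rho).
\end{equation}
Note also that (\ref{peri}) implies $m^2\le m_c^2+O(\rho_-)$.

For the polar variables we use the complex coordinate
\begin{equation}
z=\pm\sqrt{V_m-\min V_m}+i\,p_\theta\sqrt{\Gamma/\gamma_{\theta\theta}},
\end{equation}
with the sign chosen so that ${\rm Re}\,z$ increases with $\theta$. By (c) this
is a smooth coordinate, depending smoothly on $m^2$. We have
$\mu_0^2=\min V_m+|z|^2$, and the polar motion is $\dot z=-ifz$, where
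$f=\{{\rm Re}\,z,{\rm Im}\,z\}$ is smooth and positive. Let $\Phi$ be the map
that advances the full flow of $H$ until $\int f\,d\lambda$ has increased by
$2\pi$. If $H_1$ were absent, $\Phi$ would leave $z$ fixed and advance the
radial motion by one polar period $T(z,m)$.

We will study $\Phi$ along sequences with $\kappa\to0$, near a reference radius
$\rho_*\to0$. Write $c=\cosh u$, and define
\begin{equation}\label{scale}
\delta^2=\rho_*+c_*^{-2},\qquad y=u-u_*,\qquad Y=p_u/\delta .
\end{equation}
Suppose that $u_*\to\infty$, so $\delta\to0$, and that there are finite limits
\begin{equation}\label{nu}
\nu_0=\lim\frac{\alpha}{c_*\delta^2},\qquad
\nu_1=\lim\frac{\rho_*}{\delta^2},\qquad
\nu_2=\lim\frac{1}{c_*^2\delta^2}.
\end{equation}
Then $\nu_1+\nu_2=1$ and $\nu_1/\nu_2=\lim\rho_*^3/\kappa^2$. Since
$W^2=1+(1+\alpha^2-2\alpha c)/(c^2-1)$, $P\to1$ and $\kappa=o(\delta^2)$,
(\ref{H2}) becomes
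\begin{equation}\label{H3}
H=\tfrac12(\mu_0^2-1)+\delta^2\left[\tfrac12Y^2+\nu_0e^{-y}
-\tfrac12\nu_2e^{-2y}+\nu_1e^{y}b+o(1)\right].
\end{equation}
Here and in the next equation the error estimate holds, with any fixed number
of derivatives, on compact sets of $(y,Y,z,m^2)$. In one period $y$ and $Y$
change by $O(\delta)$, and $z$ departs from the polar motion by $O(\delta^2)$.
Integrating Hamilton's equations over the period thus gives
\begin{align}
\Phi(y,Y,z)&=(y,Y,z)+\delta\,T\,(Y,F(y),0)+o(\delta),\label{map}\\
F(y)&=\nu_0e^{-y}-\nu_2e^{-2y}-\nu_1\bar b\,e^{y}.\label{F}
\end{align}
Here $\bar b$ is the average of $b$ over the polar trajectory through $z$,
which is smooth in $(z,m^2)$. On the surface $H=0$ we have $\mu_0\to1$, so
$\bar b$ tends to $\bar b(m)$ at the limiting value of $m$.

The map (\ref{map}) is an Euler step of size $\delta T$ for the equation
\begin{equation}\label{ode}
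y''=F(y).
\end{equation}
Over $O(1/\delta)$ steps its iterates therefore converge to solutions of
(\ref{ode}), as long as those solutions remain bounded.

\section{Location of the stable orbits}\label{stable}

Let $R_{\rm st}$ be the infimum of the radii $R$ for which some nonempty open
set of initial data yields orbits that remain in $\rho\le R$ for all time. This
measures the size of the innermost stable motion of any kind, regular or
chaotic. Let $\rho_{\rm isco}$ be the infimum of the radii of the linearly
stable circular orbits. We will show that under (a), (b) and (c), with
$\sigma>1$,
\begin{align}
R_{\rm st}&\sim\left(\frac{\kappa^2}{2\beta}\right)^{1/3}
&&\mbox{if }\beta>0,\label{Rst}\\
\rho_{\rm isco}&\sim\left(\frac{\kappa^2}{2\beta_c}\right)^{1/3}
&&\mbox{if }\beta_c>0,\label{isco}
\end{align}
and that in the latter case the latitude of the ISCO tends to $\theta_c$. If
instead $\beta<0$, then $R_{\rm st}$ is bounded away from zero as $\kappa\to0$.
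Likewise, if $\beta_c<0$ then $\rho_{\rm isco}$ is bounded away from zero.

We begin with the lower bounds on $R_{\rm st}$. If they fail, there is a
sequence $\kappa\to0$ with open sets of orbits confined to $\rho\le R$, where
$R\to0$ and
\begin{equation}\label{hyp}
\beta<0,\qquad\mbox{or}\qquad
\beta>0\ \mbox{ and }\ \limsup\,2\beta R^3/\kappa^2<1 .
\end{equation}
We will find that such orbits have nearly constant radius, and then that they
are unstable.

Take any sequence of orbits confined to $\rho\le R$. Denote the supremum and
infimum of $u$ on each by $u_\pm$, and set $u_*=u_+$ in (\ref{scale}). Since
the momenta are bounded, these extremes are attained on the orbit or on a limit
of its translates. Using $\ddot u\ge0$ at $u_-$ and $\ddot u\le0$ at $u_+$ in
(\ref{uddot}) and (\ref{W}), we obtain
\begin{equation}\label{alpha}
\frac1{c_-}-C\rho_-c_-\;\le\;\alpha\;\le\;\frac1{c_+}+C\rho_+c_+
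\end{equation}
for some constant $C$. In particular $\alpha/(c_+\delta^2)$ is bounded. Passing
to a subsequence, we may assume that $m$ and the ratios in (\ref{nu}) converge,
and that $u_+$ has a finite or infinite limit. The claim is that
\begin{equation}\label{local}
y\to0\quad\mbox{and}\quad Y\to0,\quad\mbox{uniformly along the orbits.}
\end{equation}

If $u_+$ has a finite limit, (\ref{alpha}) shows directly that $u_+-u_-\to0$
and $\alpha c_+\to1$. If $u_+\to\infty$ we use (\ref{ode}). Since
$\bar b\le\beta$, (\ref{hyp}) implies
\begin{equation}\label{Lambda}
\Lambda\equiv\nu_2-2\nu_1\bar b>0 .
\end{equation}
Hence $(e^yF)'=\nu_2e^{-y}-2\nu_1\bar b\,e^{2y}$ is positive for all $y\le0$.
The solution of (\ref{ode}) that starts from rest at $y=0$ cannot enter $y>0$,
so $F(0)\le0$, and therefore $F<0$ for $y<0$.

Now consider $y_-=u_--u_+$. If $y_-\to-\infty$, then $c_+/c_-\to\infty$, and
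the left inequality in (\ref{alpha}), divided by $c_+\delta^2$, forces
$\nu_2=0$ and $\nu_0\ge0$. But then (\ref{Lambda}) gives $\bar b<0$, so
$F(0)=\nu_0-\bar b>0$, which is a contradiction. We may thus assume that $y_-$
has a finite limit. The solution that starts from rest there cannot move
inward, so $F\ge0$ at that point. The limit is therefore $0$, and
\begin{equation}\label{F0}
F(0)=0,\qquad F'(0)=\Lambda .
\end{equation}
In both cases we now have $u_+-u_-\to0$ and $\ddot u=O(\delta^2)$. The
elementary inequality $\dot u^2\le2(u_+-u_-)\sup|\ddot u|$ gives
$\dot u=o(\delta)$, which completes the proof of (\ref{local}). Because the
sequence was arbitrary, (\ref{local}) holds uniformly over all orbits confined
to $\rho\le R$.

To establish the instability, choose the orbits in the supposed open sets, with
$m>0$. Hold $e$ fixed, and regard $\Phi$ as acting on $(y,Y,n)$, where
$n=(z,m^2)$. At points with $H=0$, $y,Y\to0$ and the same limiting $m$, its
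derivative is
\begin{equation}\label{DPhi}
\exp(\delta TN)+o(\delta),\qquad
N(dy,dY,dn)=(dY,\;\Lambda\,dy+\ell\cdot dn,\;0),
\end{equation}
where $\ell$ is bounded and $T$ is bounded above and below. When
$u_+\to\infty$ this follows from (\ref{map}) and (\ref{F0}). When $u_+$ has a
finite limit, it follows from (\ref{H2}) with $\Lambda=1$ and $\ell=0$. Indeed
$H_1$ then drops out in the limit, and at $\cosh u=1/\alpha$ we have $W'=0$ and
$WW''=\alpha^2=\lim\delta^2$.

In terms of $X_\pm=\sqrt\Lambda\,dy\pm dY$, the matrix $N$ acts by
$X_\pm\mapsto\pm(\sqrt\Lambda X_\pm+\ell\cdot dn)$. Fix $\varepsilon>0$ with
$\varepsilon|\ell|\le\sqrt\Lambda/2$, and consider the cone
\begin{equation}\label{cone}
|X_-|\le X_+,\qquad |dn|\le\varepsilon X_+ .
\end{equation}
Within it, the flow of $N$ makes $X_+$ grow at a rate at least
$\sqrt\Lambda/2$, leaves $dn$ fixed, and decreases $|X_-|$ when $|X_-|=X_+$.
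Thus $\exp(\delta TN)$ maps the cone into itself with a margin proportional to
$\delta$, which absorbs the error in (\ref{DPhi}). For small $\kappa$, then,
the derivative of $\Phi$ preserves the cone and multiplies $X_+$ by at least
$1+C'\delta$, with $C'>0$.

Now draw a short curve of initial data in the open set by increasing $y$ at
fixed $Y$, $z$ and $e$, adjusting $m^2$ to keep $H=0$. Since $\partial H/\partial
y\to0$, while $\partial H/\partial m^2\ge\frac12\min\Gamma-O(\rho)$, its tangent
lies in the cone. All its points lie on confined orbits, so by (\ref{local})
all its images under $\Phi$ stay where (\ref{DPhi}) applies. The difference of
$\sqrt\Lambda\,y+Y$ between its two ends, which is the integral of $X_+$,
therefore grows without bound under iteration. This contradicts (\ref{local}),
and proves the lower bounds.

Next we construct stable orbits when $\beta>0$. Fix $m$ with $0<m<m_c$ and
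$\bar b(m)>0$. Take $\rho_*^3=\kappa^2/2\bar b(m)$, so that
$\nu_2=2\nu_1\bar b$ and
\begin{equation}\label{well}
e^yF=\nu_0-\nu_2\left(e^{-y}+\tfrac12e^{2y}\right).
\end{equation}
The bracket has its minimum, $3/2$, at $y=0$. Choose $e$ so that $\nu_0$ is
slightly above $3\nu_2/2$. Then (\ref{ode}) has a potential well next to a
barrier. In the $(y,Y)$ plane the well is bounded by a separatrix loop, which
shrinks to the origin as $\nu_0$ decreases to $3\nu_2/2$. Let $(J,\varphi)$ be
action-angle variables in the well, and $\omega(J)$ the frequency. Since
$\omega\to0$ at the separatrix, there is a closed annulus on which
$\omega'\ne0$.

On the surface $H=0$, $|z|$ is bounded away from zero, so the half-line $z>0$
defines a transverse section with coordinates $(y,Y)$. The return map preserves
$dy\wedge dY$, because $p_\theta=0$ on the section. By (\ref{map}), on the
annulus it takes the form
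\begin{equation}\label{twist}
(\varphi,J)\mapsto(\varphi+\delta\,T\omega(J),\,J)+\delta\,{\cal E}(\varphi,J),
\end{equation}
where $T$ is now a constant and ${\cal E}\to0$ with all its derivatives. As the
map preserves the enclosed area, every simple closed curve going around the
annulus meets its image. Moser's small twist theorem~\cite{Moser} states that
a map (\ref{twist}) with this intersection property and with $\omega'\neq0$ has
an invariant closed curve going around the annulus, provided a certain $C^j$
norm of $\cal E$ is below a threshold independent of $\delta\in(0,1]$.

For small $\kappa$ there is thus an invariant disc, containing a fixed
neighborhood of the bottom of the well. The same is true for all sufficiently
nearby values of $e$ and $m$. Between returns $y$ changes only by $O(\delta)$,
so we have an open set of orbits that remain for all time within the range of
$y$ spanned by the loop. Taking $\nu_0$ close to $3\nu_2/2$ and $\bar b(m)$
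close to $\beta$ completes the proof of (\ref{Rst}).

It remains to treat the circular orbits, which are the critical points of $H$
with $H=0$. On them $z$ and $p_u$ are $O(\rho)$. Take a sequence of them with
$\rho\to0$, and let $u_*$ be the orbital value of $u$. If $u_*\to\infty$, then
(\ref{H3}) gives $\min V_m\to1$, so $m\to m_c$, $\theta\to\theta_c$ and
$\bar b\to\beta_c$. The Hessian of $H/\delta^2$ in the variables
$(y,Y,z/\delta)$ tends to
\begin{equation}
{\rm diag}(-\Lambda,1,1,1),\qquad \Lambda=\nu_2-2\nu_1\beta_c .
\end{equation}
If $u_*$ has a finite limit the same holds with $\Lambda=1$. When $\Lambda>0$
the determinant is negative, so the linearized Hamilton equations have a real
positive eigenvalue and the orbit is unstable. This gives the lower bounds on
$\rho_{\rm isco}$, and shows that stable circular orbits can approach the
horizon only at $\theta_c$.

Conversely, if $\beta_c>0$, choose $\rho_*$ and $\nu_0$ as for (\ref{well}),
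with $\bar b=\beta_c$, and put $m^2=m_c^2+\delta^2h$. Then
\begin{equation}
H/\delta^2\to\tfrac12\left[Y^2+|z/\delta|^2+\Gamma(\theta_c)h\right]+U(y),
\qquad U'=-F .
\end{equation}
The limit has a nondegenerate minimum at the bottom of the well. By the
implicit function theorem this persists for small $\kappa$, and $h$ can be
chosen so that $H=0$ there. It is a stable circular orbit, and (\ref{isco})
follows.

In the absence of field equations $\partial_\rho A$ is an arbitrary function of
$\theta$, so it is possible to have $\beta>0>\beta_c$. In that case stable
inclined orbits converge to the generators although no stable circular orbit
does.

\section{Kerr-Newman, vacuum and Kaluza-Klein horizons}\label{examples}

For Kerr-Newman with mass $M$ and spin parameter $a$, the extremal horizon has
\begin{equation}\label{KN}
\Gamma=M^2+a^2\cos^2\theta,\qquad s=\frac{2aM\sin\theta}{\Gamma},
\qquad\sigma=\frac{2a}{M}.
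\end{equation}
The potential $V_m$ has a positive derivative with respect to $\cos^2\theta$,
so (c) holds. Every axisymmetric extremal horizon of spherical topology in
Einstein-Maxwell theory has the intrinsic data of extremal
Kerr-Newman~\cite{LP}. Hence (c) is automatic in that theory, whatever external
fields are present.

For Kerr-Newman itself, $\bar b$ can be read from Carter's radial equation,
\begin{equation}
\dot r^2=[E(r^2+a^2)-aL_z]^2-[(r-M)^2-\epsilon^2](m^2r^2+{\cal C}),
\end{equation}
where $\epsilon=r_h-M$, $\cal C$ is the separation constant, and the time
parameter agrees with $\lambda$ at the horizon. To leading order
$r-M=(M^2+a^2)(\rho+\kappa)$ and $\epsilon=(M^2+a^2)\kappa$, and the
normalization $L=1$ gives $E\to1/(2M)$. The coefficient of $(r-M)^3$ is
$4ME^2-2Mm^2$. After division by $(r-M)^2$ this term must reproduce the term
$-2\bar b\rho$ in $\dot y^2$ implied by (\ref{ode}). Therefore
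\begin{equation}
\bar b(m)=M(M^2+a^2)\left(m^2-\frac1{2M^2}\right).
\end{equation}
This increases with $m$, and $m_c^2=M^{-2}-(2a)^{-2}$, so
\begin{equation}\label{betaKN}
\beta=\beta_c=\frac{(M^2+a^2)(2a^2-M^2)}{4Ma^2}.
\end{equation}
As a check, the thresholds $\sigma=1$ and $\beta=0$ fall at $a=M/2$ and
$a=M/\sqrt2$, in agreement with Ref.~\cite{UM}. For $a=M=1$, (\ref{rhomin}) and
(\ref{isco}) give $r-1\sim2\epsilon/\sqrt3$ and $r-1\sim(2\epsilon^2)^{1/3}$,
in agreement with Ref.~\cite{BPT}.

Now take any axisymmetric family, with spherical horizon and satisfying (a),
whose extremal member is Ricci-flat in the collar. Suppose that its horizon has
a marginally trapped cross-section, that is, one whose area element increases
everywhere along $\partial_\rho$. Its horizon data are those of extremal Kerr,
so $\sigma=2$. Li and Lucietti~\cite{LL} proved that the first $\rho$
derivatives of $A$, $k^i$ and $\gamma_{ij}$ are then also those of extremal
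Kerr, up to a rescaling of $\xi$ and a gauge transformation that amounts to an
axisymmetric change of cross-section. They also showed that
$\partial_\rho{\cal A}$ on the horizon is gauge invariant, where $\cal A$ is the
area of a surface of constant $v$ and $\rho$.

We may thus choose $S$ so that $b$ is a positive multiple of its Kerr value.
This changes $\rho$ only by a relative amount $O(\rho)$. For Kerr,
(\ref{betaKN}) gives $\beta=M/2$, while ${\cal A}=4\pi(r^2+M^2)+O(\rho^2)$
gives $\partial_\rho\ln{\cal A}=2M$. The ratio of these is unchanged by
rescaling $\xi$. For every such family, therefore,
$\beta=\beta_c=\frac14\partial_\rho\ln{\cal A}$, and
\begin{equation}\label{vacuum}
R_{\rm st}\sim\rho_{\rm isco}\sim
\left(\frac{2\kappa^2}{\partial_\rho\ln{\cal A}}\right)^{1/3}.
\end{equation}
The photon orbit and the ISCO both converge to the equatorial generators, even
if the distortion has no reflection symmetry and destroys the Carter constant.

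In general, however, the photon orbit of section~\ref{closest} tends to the
maximum of $s$, and the ISCO to the maximum of $(1-s^{-2})/\Gamma$. These can
differ. An example is given by the rotating dyonic Kaluza-Klein black
holes~\cite{Rasheed,Larsen}, which generically lack reflection symmetry and
whose timelike geodesic equations do not separate~\cite{Staelens}. We use the
four-dimensional Einstein metric, Eq.~(43) of Ref.~\cite{Larsen}, with its mass
parameter set to 1 and its two charge parameters denoted by
$\eta_1,\eta_2\ge2$. The extremal limit is reached as the spin parameter tends
to 1. On that horizon $\gamma_{\phi\phi}\propto\sin^2\theta/\Gamma$, so
$s\propto\sin\theta/\Gamma$, with
\begin{align}
\Gamma^2={}&\left[\eta_1(\cosh\zeta-\sinh\zeta\cos\theta)-\sin^2\theta\right]
\nonumber\\
&\times\left[\eta_2(\cosh\zeta+\sinh\zeta\cos\theta)-\sin^2\theta\right]
\end{align}
and $\cosh\zeta=(\eta_1\eta_2+4)/[2(\eta_1+\eta_2)]$. For $\eta_1=\eta_2=2$
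this is Kerr. By continuity, (c) and the inequalities $\sigma>1$ and
$\beta_c>0$ hold for all nearby values, so both orbits converge to generators.

With $G=d\ln\Gamma/d\cos\theta$, their limiting latitudes satisfy
\begin{equation}\label{lat}
G=-\frac{\cos\theta}{\sin^2\theta}\quad\mbox{(photon)},\qquad
\frac{1+s^2}{2}\,G=-\frac{\cos\theta}{\sin^2\theta}\quad\mbox{(ISCO)}.
\end{equation}
Since $s>1$ on both, a common solution would require $G=0$ at $\theta=\pi/2$.
But the value there is
\begin{equation}
G_0=\frac{(\eta_1-\eta_2)\sinh\zeta}
{2(\eta_1\cosh\zeta-1)(\eta_2\cosh\zeta-1)},
\end{equation}
which is nonzero whenever $\eta_1$ and $\eta_2$ are unequal and both exceed 2.
Close to Kerr we have $s\approx2$ and $G\approx G_0+2\cos\theta$ near the
equator. The photon orbit then tends to $\cos\theta\approx-G_0/3$, and the ISCO
to $\cos\theta\approx-5G_0/12$.

To sum up, the two coincidences found for Kerr in Ref.~\cite{Jacobson} have
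different origins. Convergence to the generators holds for every orbit that
approaches a smooth extremal horizon of the form (b), and the signs of
$\sigma-1$ and $\beta$ tell us whether there are such orbits and whether any
are stable. Convergence of the photon orbit and the ISCO to each other depends
on the shape of the horizon. It is guaranteed in vacuum, and it fails for these
Kaluza-Klein black holes.

\end{document}
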